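\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}_{(S)}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Hopf systems of Dyson-Schwinger equations\\ with arbitrary degrees and arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. We study the systems of combinatorial Dyson-Schwinger equations $X_i=\sum_q B^+_{i,q}(f_{i,q}(X))$, with $B^+_{i,q}$ of degree $q$, whose solution generates a Hopf subalgebra of the Connes-Kreimer algebra. Foissy classified them when every equation has a non-constant term of degree $1$. We only assume that no equation is constant: the degrees and the dependence graph are arbitrary. We determine exactly which formal series occur in such systems. Besides powers and logarithms of affine forms, the list contains polynomials and exponential polynomials such as $\cos h+\sin h$. We show that all non-polynomial dependence comes from a union of fundamental systems, and that every other strongly connected component is affine in its own unknowns.

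We then classify the connected Hopf systems in which the sets of degrees of the $X_i$ have the same lower density: they are extended fundamental or extended cyclic. This contains Foissy's classification. Above a non-affine strongly connected system, this dichotomy holds for all connected Hopf systems if, and only if, the degrees of that system are coprime.\\

MATHEMATICS SUBJECT CLASSIFICATION. Primary 16T05. Secondary 05C05, 81T15.

\tableofcontents

\section*{Introduction}

The Green functions of a renormalisable quantum field theory satisfy fixed point equations, which can be lifted to the Connes-Kreimer Hopf algebra of decorated rooted trees \cite{BK,CK}. One obtains a system of combinatorial Dyson-Schwinger equations, or SDSE:
$$(S):\qquad X_i=\sum_{q\in J_i}B^+_{i,q}\big(f_{i,q}(X_j,\:j\in I)\big),\qquad i\in I.$$
Here $I$ is finite, the $f_{i,q}$ are formal series, and $B^+_{i,q}$ grafts a forest on a new root of degree $q$. The degree stands for the loop number. The system is called Hopf if the homogeneous components $X_i(n)$ of its solution generate a Hopf subalgebra. Its graph has an edge from $i$ to $j$ when $X_j$ appears on the right of the $i$-th equation.\\

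The known classifications are due to Foissy. After the case of one equation with one operator \cite{F1}, he treated the systems with $J_i=\{1\}$ for all $i$ and no constant series. By \cite[theorem 14]{F2}, a connected system of this kind is Hopf if, and only if, it is extended fundamental or extended multicyclic. In particular, its series are built from affine forms, their powers, their exponentials and their logarithms. In \cite{F3} he allowed arbitrary degrees for a single equation, and extended the result of \cite{F2} to systems with a non-constant term of degree $1$ in each equation. Multigraded versions of both families are constructed in \cite{F4}.

We remove here the hypothesis on the degrees, and we make none on the graph. The answer then changes. For example, the following system is Hopf:
\begin{equation}\label{ex1}
\left\{\begin{array}{rcl}
X_1&=&B^+_{1,2}\big((1+X_1)^3\big),\\
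X_2&=&B^+_{2,1}(1+X_1),\\
X_3&=&B^+_{3,1}(\cos X_2+\sin X_2).
\end{array}\right.
\end{equation}
So is the next one, which is connected and contains both a non-affine fundamental system and a cycle:
\begin{equation}\label{ex2}
\left\{\begin{array}{rcl}
X_1&=&B^+_{1,2}\big((1+X_1)^3\big),\\
X_2&=&B^+_{2,2}(1+X_3),\\
X_3&=&B^+_{3,2}(1+X_2),\\
X_4&=&B^+_{4,1}(1+X_1)+B^+_{4,2}(1+X_2).
\end{array}\right.
\end{equation}
We prove three results.
\begin{itemize}
\item Theorem \ref{A} applies to every Hopf SDSE without constant equation. It shows that each $f_{i,q}$ has the form
$$p+c\,g\prod_B y_B^{a_B}\qquad\mbox{or}\qquad p+\sum_B a_B\ln y_B.$$
Here the $y_B$ are affine, $p$ is a \emph{saturated} polynomial, $g$ is a \emph{thin} exponential polynomial, and their variables are disjoint. Conversely, every such series occurs. The theorem also shows that the unknowns which appear non-polynomially belong to a union of fundamental systems, and that every other strongly connected component is affine in its own unknowns.
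\item Theorem \ref{B} classifies the connected Hopf SDSE which are \emph{balanced}, meaning that the sets $\{n\mid X_i(n)\neq0\}$ have the same lower density. They are extended fundamental or extended cyclic. The Hopf systems of \cite{F2,F3} recalled above are balanced, so this contains \cite[theorem 14]{F2}.
\item Theorem \ref{C} locates the limit of this dichotomy. It holds for all connected Hopf systems built on a given non-affine strongly connected one if, and only if, the degrees of the latter are coprime.
\end{itemize}
For unbalanced systems we obtain the exact list of series and the structure just described, but not a list of systems. Which series and degrees can be combined is still decided by the criterion of proposition \ref{crit}. Section \ref{s52} shows that this question contains the description of the sets of integers with distinct subset sums.\\

The method is the following. Using the elementary differentials of Butcher \cite{Brouder,Butcher}, we attach to a Hopf system a family of series $P_{i,n}$ such that $P_{j,m}\partial_jP_{i,n}$ is a scalar multiple of $P_{i,n+m}$. This realises by vector fields the pre-Lie algebra of \cite[proposition 21]{F2}. Along certain arithmetic progressions, the sequence $n\mapsto P_{i,n}$ is eventually geometric. We call these pieces \emph{tails}. A vertex has only finitely many tails, and this finiteness replaces the recursions of \cite{F2,F3}, which need operators of degree $1$.

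The first section fixes the notation on trees and series, and the second states the theorems. The criterion is proved in the third section, and tails are studied in the fourth. The fifth section constructs Hopf systems. Theorem \ref{A} is proved in the sixth section, and theorems \ref{B} and \ref{C} in the last one.\\

{\bf Notations.} The base field $K$ has characteristic zero. We write $F\sim G$ if $F=cG$ for a non-zero scalar $c$.

\section{Preliminaries}

\subsection{Decorated rooted trees}

Let $I$ be a finite non-empty set and, for $i\in I$, let $J_i$ be a non-empty subset of $\N^*$, possibly infinite. Our rooted trees are decorated by the pairs $(i,q)$ with $q\in J_i$. A vertex decorated by $(i,q)$ has \emph{colour} $i$ and \emph{degree} $q$. The colour of a tree $t$ is that of its root, and its degree $|t|$ is the sum of the degrees of its vertices. We denote by $\T_i(n)$ the finite set of trees of colour $i$ and degree $n$, and by $s_t$ the number of automorphisms of $t$. A \emph{leaf} is a vertex without child, and a \emph{ladder} is a tree with only one leaf.

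Let $\h$ be the polynomial algebra on these trees. The operator $B^+_{i,q}$ joins the trees of a forest to a new root decorated by $(i,q)$. By \cite{CK}, $\h$ is a graded connected Hopf algebra, whose coproduct is determined by
\begin{equation}\label{cocycle}
\Delta\circ B^+_{i,q}(x)=B^+_{i,q}(x)\otimes1+(Id\otimes B^+_{i,q})\circ\Delta(x).
\end{equation}
Its completion for the degree is denoted by $\widehat{\h}$.

\subsection{Power products}

We put $R=K[[h_i,\:i\in I]]$ and $\partial_j=\partial/\partial h_j$, and we use multi-indices $\alpha\in\N^I$. The \emph{variables} of $F\in R$ are the $j$ such that $\partial_jF\neq0$. Let $U$ be the multiplicative group of series with constant term $1$. Every element of $U$ has a unique $k$-th root in $U$, for all $k\geq1$. The powers of an element of $U-\{1\}$ are linearly independent.

\begin{defi}\textnormal{
A \emph{frame} is a subset $I_0\subseteq I$, together with disjoint non-empty subsets of $I_0$ called \emph{blocks}. The elements of $I_0$ which are in no block are called \emph{flat}. For a block $B$, we put $y_B=1+\sum_{j\in B}h_j$. We put $y_j=y_B$ if $j\in B$, and $y_j=1$ if $j$ is flat. A \emph{power product} is a series
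$$\prod_By_B^{a_B}\:\exp\Big(\sum_{j\ \mathrm{flat}}a_jh_j\Big),\qquad a_B,a_j\in K.$$
}\end{defi}

Up to a rescaling of the variables, these are the products of series $f_\beta$ used in \cite{F2}.

\begin{lemma}\label{log}
Let $F\in R$. Assume that $a_j=y_j\partial_jF$ is a scalar for every $j$ in a block. Then $a_j$ takes a single value $a_B$ on each block $B$, and $F-\sum_Ba_B\ln y_B$ has no variable in a block.
\end{lemma}

\begin{proof} For $j,k\in B$, we have $-a_jy_B^{-2}=\partial_j\partial_kF=-a_ky_B^{-2}$. The second assertion follows by differentiation. \end{proof}

\subsection{Thin series}

\begin{defi}\textnormal{\begin{enumerate}
\item A polynomial is \emph{saturated} if its non-zero derivatives of positive order are invertible in $R$. Equivalently, every non-constant divisor of one of its monomials is again one of its monomials.
\item A series $g\in U$ is \emph{thin} if there are $e\geq1$ and weights $w_j\in\Z/e\Z$ with the following property: the non-zero derivatives $\partial^\alpha g$, $\alpha\in\N^I$, are invertible, and two of them with the same weight $w(\alpha)=\sum\alpha_jw_j$ are proportional.
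\end{enumerate}}\end{defi}

{\bf Remarks.} \begin{enumerate}
\item A thin series satisfies $\partial_j^eg\in Kg$ for all $j$. So it is an exponential polynomial over the algebraic closure of $K$. An example is $\sum c_nh^n/n!$, for any periodic sequence of non-zero scalars with $c_0=1$.
\item Let $A$ be a $\Z/e\Z$-graded quotient of $K[x_j,\:j\in I]$, with $x_j$ of weight $w_j$, whose homogeneous components have dimension at most $1$. Let $\varepsilon$ be a linear form on $A$, non-zero on each non-zero component, with $\varepsilon(1)=1$. Then $\sum_\alpha\varepsilon(x^\alpha)h^\alpha/\alpha!$ is thin. Every thin series $g$ arises in this way: divide $K[\partial_j,\:j\in I]$ by the span of the homogeneous operators which kill $g$, and put $\varepsilon(D)=Dg(0)$. These algebras are a cyclically graded variant of Arnold's $\mathcal{A}$-graded algebras \cite{Arnold,Sturmfels}.
\end{enumerate}

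\begin{lemma}\label{weights}
Let $V\subseteq I$ and $r\geq2$, and let weights $w_j\in\Z/e\Z$ be given for $j\notin V$. There are weights $(w'_j)_{j\in I}$ in a finite cyclic group with the following property. If $\alpha,\beta$ have entries less than $r$ on $V$ and $w'(\alpha)=w'(\beta)$, then $\alpha$ and $\beta$ agree on $V$, and their restrictions to $I-V$ have the same weight for $w$.
\end{lemma}

\begin{proof} Write $V=\{k_0,\ldots,k_{s-1}\}$. In $\Z/r^se\Z$, put $w'_{k_l}=r^l$, and $w'_j=r^sw_j$ for $j\notin V$. Reduction modulo $r^s$ shows that $\alpha$ and $\beta$ agree on $V$. Subtract this common part and divide by $r^s$. \end{proof}

In particular, every saturated polynomial with constant term $1$ is thin.

\section{Definitions and main theorems}

\subsection{SDSE and their graphs}

\begin{defi}\textnormal{
An \emph{SDSE} is a system $X_i=\sum_{q\in J_i}B^+_{i,q}(f_{i,q}(X))$, $i\in I$, with $f_{i,q}\in U$, such that for each $i$ at least one $f_{i,q}$ is not constant. By induction on the degree, it has a unique solution in $\widehat{\h}^I$. It is \emph{Hopf} if the algebra $\hs$ generated by the homogeneous components $X_i(n)$ is a Hopf subalgebra of $\h$. We put $S_i=\{n\mid X_i(n)\neq0\}$. The system is \emph{balanced} if all the $S_i$ have the same lower density.
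}\end{defi}

It is shown in \cite[section 2.2]{F3} that nothing is lost by assuming that $f_{i,q}(0)=1$ and that each equation has at most one operator of each degree. Constant equations are also excluded in \cite{F2}; the remark after proposition \ref{crit} shows why. A \emph{change of variables} replaces $h_j$ by $\lambda_jh_j$ in all the series, with $\lambda_j\neq0$.

The \emph{graph} of $(S)$ has vertex set $I$, and has an edge of degree $q$ from $i$ to $j$ whenever $\partial_jf_{i,q}\neq0$. The system is \emph{connected} if the underlying unoriented graph is. The degree of an oriented path is the sum of the degrees of its edges. We say that $j$ is a \emph{descendant} of $i$ if there is a non-empty path from $i$ to $j$, and that $i$ is \emph{recurrent} if it is a descendant of itself. Every vertex has an outgoing edge, so it has a recurrent descendant.

A \emph{component} is a maximal set of recurrent vertices which are descendants of one another. It is \emph{terminal} if it contains all their descendants. A \emph{period} of $(S)$ is an integer $d\geq1$ such that every recurrent vertex lies on a closed path of degree $d$. Periods exist, since $I$ is finite.

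\subsection{Fundamental and cyclic systems}

\begin{defi}\textnormal{\begin{enumerate}
\item A \emph{fundamental model} consists of a frame and of power products $Q$ and $u_i$, $i\in I$, with $u_j=y_j$ for $j\in I_0$. We put $M_{i,n}=u_iQ^n$. The series $f_{i,q}$ is \emph{adapted} to the model if
$$f_{i,q}=\left\{\begin{array}{ll}
\displaystyle 1+c\,(M_{i,q}-1)+\sum_{u_j=M_{i,q}}c_jh_j&\mbox{when }M_{i,q}\neq1,\\[5mm]
\displaystyle 1+\sum_Bc_B\ln y_B+\sum_{u_j=1}c_jh_j&\mbox{when }M_{i,q}=1.
\end{array}\right.$$
\item A \emph{cyclic model} consists of a map $\pi:I\longrightarrow\Z/N\Z$, with $N\geq1$, and of affine series $z_a=1+\sum_{\pi(j)=a}b_jh_j$ for $a\in\Z/N\Z$. We put $M_{i,n}=z_{\pi(i)+n}$. The series $f_{i,q}$ is \emph{adapted} to the model if
$$f_{i,q}=1+\sum_{\pi(j)=\pi(i)+q}c_jh_j.$$
\end{enumerate}
The scalars $c$, $c_B$, $c_j$ may depend on $(i,q)$ and may vanish. The decoration $(i,q)$ is \emph{exceptional} if $f_{i,q}\neq M_{i,q}$.
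}\end{defi}

A ladder decorated by $(i_1,q_1),\ldots,(i_k,q_k)$, from the root to the leaf, is called \emph{linear} if $\partial_{i_{l+1}}f_{i_l,q_l}$ is a non-zero constant for all $l<k$.

\begin{defi}\textnormal{
An SDSE is \emph{fundamental} if $f_{j,q}=y_jQ^q$ for all $(j,q)$, for a frame with $I_0=I$ and a power product $Q$. It is \emph{extended fundamental} (respectively \emph{extended cyclic}) if, up to a change of variables, all its series are adapted to one fundamental (respectively cyclic) model, and:
\begin{enumerate}
\item[(E1)] If $(i,q)$ is exceptional, then $i$ is not a descendant of a recurrent vertex.
\item[(E2)] If a tree occurring in $X_i(n)$ has an exceptional leaf, then all the trees occurring in $X_i(n)$ are linear ladders, and their leaves carry the same series.
\end{enumerate}}\end{defi}

Both conditions are empty if no decoration is exceptional. By (E1), a linear ladder with an exceptional leaf has at most $|I|$ vertices. Condition (E2) takes the place of the condition of \cite[proposition 11]{F2}, that the direct descendants of an extension vertex have the same series.

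\subsection{Main theorems}

\begin{theo}\label{A}
Let $(S)$ be a Hopf SDSE and let $d$ be a period of $(S)$. Up to a change of variables, there is a frame $I_0$, possibly empty, with the following properties.
\begin{enumerate}
\item The equations indexed by $I_0$ only involve unknowns indexed by $I_0$, and they form a disjoint union of fundamental systems.
\item Every $f_{i,q}$ has one of the forms
\begin{equation}\label{forms}
p+c\,g\prod_{B\in\B}y_B^{a_B}\qquad\mbox{or}\qquad p+\sum_{B\in\B}a_B\ln y_B.
\end{equation}
Here $\B$ is a set of blocks, $c$ and the $a_B$ are scalars, $p$ is a saturated polynomial and $g$ is thin. The series $p$, $g$ and $y_B$, $B\in\B$, have pairwise disjoint sets of variables. Moreover, $f_{i,q}$ has degree at most $d$ in $h_j$ if $j\notin I_0$, and $\partial_j^dg\in Kg$ if $j$ is flat.
\item For each component $C$, there is a power product $Q$ such that, for $i\in C$, the series $f_{i,q}Q^{-q}$ only depends on $i$ and on $q$ modulo $d$. If $C\not\subseteq I_0$, the $f_{i,q}$ with $i\in C$ have total degree at most $1$ in the $h_j$, $j\in C$.
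\end{enumerate}
Conversely, every non-constant series of one of the forms (\ref{forms}), with constant term $1$, appears in a connected Hopf SDSE having a single operator in each equation.
\end{theo}

\begin{theo}\label{B}
Extended fundamental and extended cyclic SDSE are Hopf. Conversely, a connected balanced Hopf SDSE is extended fundamental or extended cyclic.
\end{theo}

\begin{theo}\label{C}
Let $(S_0)$ be a Hopf SDSE with a strongly connected graph, whose series are not all affine. The following conditions are equivalent:
\begin{enumerate}
\item The greatest common divisor of the degrees of the operators of $(S_0)$ is $1$.
\item Every connected Hopf SDSE having $(S_0)$ as a terminal component is extended fundamental.
\end{enumerate}
\end{theo}

\section{Characterisation of Hopf SDSE}

\subsection{Elementary differentials}

Following \cite{Butcher}, we attach a series $\phi_t\in R$ to each tree. If $t=B^+_{i,q}(t_1\cdots t_k)$, with $k\geq0$ and $t_l$ of colour $j_l$, we put
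$$\phi_t=\phi_{t_1}\cdots\phi_{t_k}\:\partial_{j_1}\cdots\partial_{j_k}f_{i,q}.$$

\begin{lemma}\label{sol}
With sums running over the trees of colour $i$,
$$X_i=\sum_t\frac{\phi_t(0)}{s_t}\,t,\qquad\Delta(X_i)=X_i\otimes1+\sum_t\frac{\phi_t(X)}{s_t}\otimes t.$$
\end{lemma}

\begin{proof} By Taylor's formula,
$$f_{i,q}(X)=\sum_{k\geq0}\frac1{k!}\sum_{j_1,\ldots,j_k}\partial_{j_1}\cdots\partial_{j_k}f_{i,q}(0)\:X_{j_1}\cdots X_{j_k}.$$
Let $t=B^+_{i,q}(t_1^{k_1}\cdots t_r^{k_r})$, with distinct $t_l$ and $k=\sum k_l$. The $k$ subtrees can be ordered in $k!/\prod k_l!$ ways, and $s_t=\prod k_l!\,s_{t_l}^{k_l}$. The first formula follows by induction. This argument is valid for arbitrary series with coefficients in a commutative $K$-algebra.

Put $Y_i=\Delta(X_i)-X_i\otimes1$. By (\ref{cocycle}), $Y_i=\sum_q(Id\otimes B^+_{i,q})(f_{i,q}(X\otimes1+Y))$. This is the system associated to the series $f_{i,q}(X+h)$, whose coefficients lie in the left factor $\widehat{\h}$. The first formula, applied to this system, gives the second. \end{proof}

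\subsection{The criterion}

The next result is a differential form of \cite[proposition 16]{F2}.

\begin{prop}\label{crit}
An SDSE is Hopf if, and only if, for all $i$ and $n$, the non-zero $\phi_t$ with $t\in\T_i(n)$ are invertible and pairwise proportional.
\end{prop}

\begin{proof} The condition means that there are series $P_{i,n}$ such that $\phi_t=\phi_t(0)P_{i,n}$ for all $t\in\T_i(n)$. If it holds, lemma \ref{sol} gives
$$\Delta(X_i)=X_i\otimes1+\sum_nP_{i,n}(X)\otimes X_i(n).$$
So $\hs$ is a graded subbialgebra of $\h$, hence a Hopf subalgebra.

Conversely, assume that $(S)$ is Hopf. The only elements of $\hs$ in the span of $\T_i(n)$ are the multiples of $X_i(n)$. Hence $\sum_{t\in\T_i(n)}\phi_t(X)\otimes t/s_t=Z\otimes X_i(n)$ for some $Z\in\widehat{\h}$, that is, $\phi_t(X)=\phi_t(0)Z$. Consider the continuous algebra morphism $\widehat{\h}\longrightarrow R$ which sends the single vertex $(j,\min J_j)$ to $h_j$, for each $j$, and the other trees to $0$. It sends $X_j$ to $h_j$, so we can take for $P_{i,n}$ the image of $Z$. \end{proof}

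{\bf Remark.} This proof also applies to systems with constant equations. It shows that $X_1=B^+_{1,1}(1)$, $X_2=B^+_{2,1}(g(X_1))$ is Hopf for every $g\in U$ whose coefficients are all non-zero. So theorem \ref{A} fails if constant equations are allowed.\\

Let $(S)$ be Hopf. For $n\in S_i$, the series $P_{i,n}$ of the proof is unique and lies in $U$. We put $P_{i,n}=0$ for $n\notin S_i$. Note that $P_{i,q}=f_{i,q}$ for $q\in J_i$. By the criterion, a change of variables preserves the Hopf property, and it acts on the $P_{i,n}$ by the same substitution.

\begin{prop}\label{rel}
Let $(S)$ be Hopf, and assume that $\partial_{j_1}\cdots\partial_{j_k}P_{i,n}\neq0$. Then this derivative is invertible and, for all $m_1\in S_{j_1},\ldots,m_k\in S_{j_k}$,
$$P_{i,n+m_1+\cdots+m_k}\sim P_{j_1,m_1}\cdots P_{j_k,m_k}\:\partial_{j_1}\cdots\partial_{j_k}P_{i,n}.$$
\end{prop}

\begin{proof} Choose $t\in\T_i(n)$ and $t_l\in\T_{j_l}(m_l)$ with non-zero elementary differentials. The series $\phi_t$ is a product with one factor for each vertex of $t$. By the Leibniz rule, $\phi_{t_1}\cdots\phi_{t_k}\partial_{j_1}\cdots\partial_{j_k}\phi_t$ is the sum of the $\phi_{t'}$, where $t'$ runs over all the ways of grafting $t_1,\ldots,t_k$ on vertices of $t$. This sum is non-zero, and each term is a scalar multiple of $P_{i,n+m_1+\cdots+m_k}$. \end{proof}

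\section{Tails of a vertex}

In this section, $(S)$ is a Hopf SDSE and $d$ is a period. A \emph{class} is a class of integers modulo $d$, and $\overline{n}$ is the class of $n$.

\subsection{Definition and first properties}

\begin{defi}\textnormal{
A \emph{tail} of $i\in I$ is a triple $(a,u,Q)$, where $a$ is a class and $u,Q\in U$, such that $P_{i,n}=uQ^n$ for all large $n\in a$. We call $Q$ the \emph{charge} of the tail. We denote by $U_i$ the set of the series $u$ appearing in the tails of $i$.
}\end{defi}

As $Q^d=P_{i,n+d}/P_{i,n}$ for large $n\in a$, a tail of $i$ is determined by its class. So $i$ has at most $d$ tails.

\begin{lemma}\label{path}\begin{enumerate}
\item If there is a path of degree $\ell$ from $i$ to $j$, there is $W\in U$ such that $P_{i,\ell+m}=WP_{j,m}$ for all $m\in S_j$. Hence $(b,v,Q)\mapsto(b+\overline{\ell},WQ^{-\ell}v,Q)$ is an injection from the tails of $j$ to the tails of $i$.
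\item If $i$ is recurrent, there is $Q\in U$ such that $(\overline{m},P_{i,m}Q^{-m},Q)$ is a tail of $i$ for all $m\in S_i$.
\item Every vertex has a tail.
\end{enumerate}\end{lemma}

\begin{proof} For an edge, the first point is proposition \ref{rel} with $k=1$. The general case follows by composition. For a closed path of degree $d$, it gives $P_{i,m+kd}=W^kP_{i,m}$, and we take $Q=W^{1/d}$. The last point follows, since every vertex has a recurrent descendant. \end{proof}

{\bf Remark.} By the first point, $\ell+S_j\subseteq S_i$. So a Hopf system with a strongly connected graph is balanced. If $1\in J_i$ and $f_{i,1}$ is not constant for every $i$, an induction gives $S_i=\N^*$ for all $i$, and the system is again balanced.

\begin{lemma}\label{graft}
Assume that $G=\partial_{j_1}\cdots\partial_{j_k}P_{i,n}\neq0$, with $k\geq1$. For each $l$, let $(b_l,v_l,Q_l)$ be a tail of $j_l$. Then the $Q_l$ have a common value $Q$, and $i$ has a tail $(\overline{n}+b_1+\cdots+b_k,u,Q)$ such that $uQ^n\sim v_1\cdots v_kG$.
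\end{lemma}

\begin{proof} For large $m_l\in b_l$, proposition \ref{rel} gives $P_{i,n+m_1+\cdots+m_k}\sim G\prod v_lQ_l^{m_l}$. Adding $d$ to $m_l$ multiplies the left side by $Q_l^d$, and the result does not depend on $l$. So the $Q_l$ are equal, and the formula describes the announced tail. \end{proof}

\begin{lemma}\label{der}
Let $(a,u,Q)$ be a tail of $i$, and let $j$ be a variable of $u$ or of $Q$. There is $W\in U$ such that $\partial_ju$ and $u\,\partial_j\ln Q$ belong to $KW$. Moreover, $(a+\overline{m},WP_{j,m}Q^{-m},Q)$ is a tail of $i$ for every $m\in S_j$.
\end{lemma}

\begin{proof} Put $A_n=\partial_ju+nu\,\partial_j\ln Q$. For large $n\in a$, we have $\partial_jP_{i,n}=Q^nA_n\neq0$. Let $(b,v,Q')$ be a tail of $j$. By lemma \ref{graft}, $i$ has a tail $(a+b,u',Q')$, and
$$A_n\sim\frac{u'}{v}\left(\frac{Q'}{Q}\right)^n\qquad\mbox{for all large }n\in a.$$
The $A_n$ span a space of dimension at most $2$, so $Q'=Q$. Hence these $A_n$ are all proportional to $W=u'/v$, which proves the first assertion. Proposition \ref{rel} now gives $P_{i,n+m}=P_{j,m}WQ^n$ for large $n\in a$, which is the second. \end{proof}

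\subsection{Simple and pure vertices}

\begin{defi}\textnormal{
A vertex $i$ is \emph{simple} if all its tails have the same pair $(u,Q)$, which is then denoted by $(u_i,Q_i)$. It is \emph{pure} if moreover $P_{i,n}=u_iQ_i^n$ for every $n\in S_i$.
}\end{defi}

These notions play the role of the vertices of finite level and of level $0$ of \cite{F2}.

\begin{lemma}\label{pure}
Let $i$ be simple, and let $j$ be a variable of $u_i$ or of $Q_i$. Then $j$ is pure and $Q_j=Q_i$. Moreover, $\partial_j\ln u_i$ and $\partial_j\ln Q_i$ belong to $Ku_j^{-1}$.
\end{lemma}

\begin{proof} Apply lemma \ref{der} to a tail of $i$. As $i$ is simple, $WP_{j,m}Q_i^{-m}=u_i$ for all $m\in S_j$. So $j$ is pure, with $Q_j=Q_i$ and $u_j=u_i/W$. \end{proof}

\begin{lemma}\label{block}
Let $j$ be pure, with $\partial_ju_j\neq0$, and let $B$ be the set of variables of $u_j$. Then $u_j$ is affine, and every $k\in B$ is pure, with $u_k=u_j$ and $Q_k=Q_j$.
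\end{lemma}

\begin{proof} By lemma \ref{pure}, each $k\in B$ is pure, $Q_k=Q_j$, and $W_k=\partial_ku_j$ is proportional to $u_j/u_k$. In particular, $W_j$ is constant, so $\partial_jW_k=\partial_kW_j=0$. Let $k,l\in B$. Lemma \ref{pure}, applied to $j$ and to $k$, gives
$$\partial_l\ln(u_j/u_k)\in Ku_l^{-1}=K\,W_l/u_j.$$
The left side and $W_l$ do not depend on $h_j$, whereas $u_j$ does. So the left side is zero. Hence $W_k$ is constant for all $k\in B$, which gives the result. \end{proof}

Let $I_0$ be the set of pure vertices $j$ such that $u_j=1$ or $\partial_ju_j\neq0$. We declare those of the first kind to be flat. The sets $B$ of lemma \ref{block} form a partition of those of the second kind, and we take them as blocks. After a change of variables, $u_j=y_j$ for all $j\in I_0$. We call this \emph{the frame of $(S)$}, and we assume from now on that this change of variables has been made.

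\begin{lemma}\label{power}
If $i$ is simple, then $u_i$ and $Q_i$ are power products.
\end{lemma}

\begin{proof} Let $v\in\{u_i,Q_i\}$ and let $j$ be a variable of $v$. By lemma \ref{pure}, $j$ is pure and $\partial_j\ln v\sim u_j^{-1}$. Assume that $j\notin I_0$. Then $\partial_ju_j=0$, and $u_j$ has a variable $k$. By lemma \ref{pure} applied to $j$, the vertex $k$ is pure, and $u_k^{-1}\sim\partial_k\ln u_j$ does not depend on $h_j$. By the same lemma applied to $i$, $\partial_k\ln v\in Ku_k^{-1}$. So $\partial_j\partial_k\ln v=0$, which contradicts $\partial_k(u_j^{-1})\neq0$.

Hence the variables of $v$ are in $I_0$, and $y_j\partial_j\ln v$ is a scalar for all $j\in I_0$. We conclude by lemma \ref{log}. \end{proof}

\begin{lemma}\label{charge}
Let $(a,u,Q)$ be a tail of $i$. Then $Q$ is a power product. If $j$ is a variable of $Q$, then $Q_j=Q$, and $(a+\overline{m},u,Q)$ is a tail of $i$ for all $m\in S_j$.
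\end{lemma}

\begin{proof} We can assume that $Q\neq1$. Let $j$ be a variable of $Q$ and let $m\in S_j$. In lemma \ref{der}, we have $W\sim u\,\partial_j\ln Q$. So $(a+\overline{m},uv,Q)$ is a tail of $i$, where $v$ is the element of $U$ proportional to $P_{j,m}Q^{-m}\partial_j\ln Q$. This element does not depend on $a$ or $u$. Repeating the operation $d$ times, we find that $(a,uv^d,Q)$ is a tail of $i$. Hence $v^d=1$ and $v=1$. So $P_{j,m}Q^{-m}$ does not depend on $m$: the vertex $j$ is pure, with $Q_j=Q$. By lemma \ref{power}, $Q$ is a power product. \end{proof}

\begin{lemma}\label{simple}
Assume that all the tails of $i$ have the same charge, that $\partial_j\partial_kf_{i,q}\neq0$, and that $|U_i|=|U_j|=|U_k|$. Then $i$ is simple.
\end{lemma}

\begin{proof} By lemma \ref{graft}, there is $W\in U$ such that $WU_jU_k\subseteq U_i$. So $WvU_j=U_i$ for each $v\in U_k$. Taking the product of the elements of each side, we see that $v^{|U_j|}$ does not depend on $v$. Hence $|U_k|=1$, and $|U_i|=1$. \end{proof}

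\subsection{Vertices outside the frame}

\begin{prop}\label{degree}
If $j\notin I_0$, then every $P_{i,n}$ has degree at most $d$ in $h_j$.
\end{prop}

\begin{proof} Let $F=P_{i,n}$, and assume that $\partial_j^{d+1}F\neq0$.

{\it First step.} We show that $j$ is pure. Let $(b,v,Q)$ be a tail of $j$ and let $m\in S_j$. Choose large $m_0,\ldots,m_{d+1}\in b$ such that $dm+m_0=m_1+\cdots+m_{d+1}$. Proposition \ref{rel}, applied to these two sums of $d+1$ elements of $S_j$, gives
$$P_{j,m}^d\,vQ^{m_0}=v^{d+1}Q^{dm+m_0}.$$
Hence $P_{j,m}=vQ^m$. So $j$ is pure, with $u_j=v$ and $Q_j=Q$.

{\it Second step.} As $j\notin I_0$, we have $u_j\neq1$. By lemma \ref{power}, $u_j$ and $Q$ are power products, so they do not depend on $h_j$. Let $l\in I_0$ be a variable of $u_j$. Then $Q_l=Q$, and $y_l\partial_lu_j=\gamma u_j$ with $\gamma\neq0$. The derivations $D_j=u_j\partial_j$ and $D_l=y_l\partial_l$ satisfy $[D_l,D_j]=\gamma D_j$.

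Let $E$ be the span of the series $u$ appearing in the tails of $i$ of charge $Q$. It has finite dimension, and it is stable under $D_j$ and $D_l$ by lemma \ref{der}. Since $[D_l,D_j^k]=k\gamma D_j^k$ and $[D_l,-]$ has finitely many eigenvalues on $End(E)$, the operator $D_j$ is nilpotent on $E$.

On the other hand, by lemma \ref{graft}, the non-zero series $G=u_jQ^{-n}\partial_jF$ lies in $E$. By the same lemma, $D_j^dG=u_j^{d+1}Q^{-n}\partial_j^{d+1}F$ is a non-zero multiple of $G$, because both come from the tail of $i$ of class $\overline{n}+b$. This is a contradiction. \end{proof}

\section{Examples of Hopf SDSE}

\subsection{Extended fundamental and extended cyclic systems}

\begin{prop}\label{suff}
Extended fundamental and extended cyclic SDSE are Hopf. If $t\in\T_i(n)$ has no exceptional leaf, then $\phi_t\in KM_{i,n}$.
\end{prop}

\begin{proof} In a fundamental model, every power product $M$ satisfies $\partial_jM\in KM/u_j$ for all $j\in I$, and an adapted series satisfies $\partial_jf_{i,q}\in KM_{i,q}/u_j$. So, for $k\geq1$,
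$$\partial_{j_1}\cdots\partial_{j_k}f_{i,q}\in K\frac{u_iQ^q}{u_{j_1}\cdots u_{j_k}}.$$
By induction on $t$, every non-zero $\phi_t$ is invertible, and the second assertion holds.

In a cyclic model, $\phi_t\neq0$ only if $t$ is a linear ladder. If its leaf is $(j,q)$, then $\phi_t\sim f_{j,q}$ and $\pi(j)+q=\pi(i)+n$. The same two conclusions follow.

In both cases, the trees occurring in $X_i(n)$ are those with $\phi_t\neq0$. If none of them has an exceptional leaf, their series $\phi_t$ are proportional to $M_{i,n}$. Otherwise, by (E2), they are proportional to the common series of the leaves. We conclude by proposition \ref{crit}. \end{proof}

In (\ref{ex2}), the first equation is fundamental, the next two are cyclic, and all their trees have even degree. A tree of colour $4$ with $\phi_t\neq0$ is thus $B^+_{4,q}(1)$ or $B^+_{4,q}(t')$, where $q$ and the colour of $t'$ are determined by the parity of $|t|$. So (\ref{ex2}) is Hopf, by proposition \ref{crit}.

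\subsection{Systems with a prescribed series}\label{s52}

Let $I'$ be a finite set, each element of which is flat or in a block. Let $e\geq1$, and let $(q_j)_{j\in I'}$ be positive integers, with $q_j=e$ if $j$ is in a block. Let $f$ be a non-constant series in the $h_j$, $j\in I'$, with $f(0)=1$. We consider the following connected system, indexed by $I'\sqcup\{*,0\}$:
\begin{equation}\label{tower}
\left\{\begin{array}{rcl}
X_*&=&B^+_{*,e}\big((1+X_*)^{e+1}\big),\\
X_j&=&B^+_{j,q_j}\big(y_j(X)(1+X_*)^{q_j}\big),\qquad j\in I',\\
X_0&=&B^+_{0,1}\big(f(X_j,\:j\in I')\big).
\end{array}\right.
\end{equation}

\begin{prop}\label{real}
The system (\ref{tower}) is Hopf if, and only if, the non-zero series $y^\alpha\partial^\alpha f$ with $\alpha\neq0$ are invertible, and two of them are proportional whenever the sums $\sum\alpha_jq_j$ are congruent modulo $e$.
\end{prop}

\begin{proof} Without its last equation, the system is fundamental, with the additional block $\{*\}$ and $Q=1+h_*$. So $\phi_t\in Ky_jQ^{|t|}$ if $t$ has colour $j\in I'$. If $\phi_t\neq0$, all the vertices of $t$ other than the root have degree $e$, so $|t|\in q_j+e\N$. The ladders of colours $j,*,\ldots,*$ show that all these degrees occur.

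Hence, for $n\geq2$, the non-zero $\phi_t$ with $t\in\T_0(n)$ are, up to scalars, the non-zero series $Q^{n-1}y^\alpha\partial^\alpha f$ such that $\alpha\neq0$ and $n-1\in\sum\alpha_jq_j+e\N$. We conclude by proposition \ref{crit}. \end{proof}

\begin{cor}\label{conv}
The last assertion of theorem \ref{A} holds.
\end{cor}

\begin{proof} Let $f$ be as in (\ref{forms}), with $g=1$ for the second form. Let $I'$ consist of the blocks of $\B$ and of the variables of $p$ and $g$, which we declare flat. We apply lemma \ref{weights} to the set $V$ of variables of $p$ and to the weights of $g$, with $r>\deg p$. This gives $e$ and the $q_j$ for $j$ flat. For these weights, $g$ is still thin. Moreover, the $\alpha\neq0$ with $\partial^\alpha p\neq0$ have distinct weights, which differ from the weights of all multi-indices vanishing on $V$.

Let $\alpha\neq0$. If $\alpha$ does not vanish on $V$, then $y^\alpha\partial^\alpha f=\partial^\alpha p$. Otherwise, $y^\alpha\partial^\alpha f$ is a scalar for the second form. For the first form, it is a scalar multiple of $\partial^\beta g\prod y_B^{a_B}$, where $\beta$ is the restriction of $\alpha$ to the variables of $g$ and has the same weight as $\alpha$. So proposition \ref{real} applies. \end{proof}

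{\bf Examples.} \begin{enumerate}
\item One flat vertex with $q=1$, together with $e=2$ and $f=\cos+\sin$, gives (\ref{ex1}).
\item Let all the vertices of $I'$ be flat, with $f=\prod(1+h_j)$ and $e>\sum q_j$. Then (\ref{tower}) is Hopf if, and only if, the sums $\sum_{j\in A}q_j$, $A\subseteq I'$, are pairwise distinct.
\end{enumerate}

\section{The structure theorem}

We now prove points 1--3 of theorem \ref{A}, for the frame of $(S)$.

\subsection{The frame and the components}

Let $j\in I_0$. Then $f_{j,q}=y_jQ_j^q$. By lemmas \ref{pure} and \ref{power}, $Q_j$ is a power product, and each variable $k$ of $y_j$ or of $Q_j$ lies in $I_0$ and satisfies $Q_k=Q_j$. Grouping the vertices of $I_0$ according to their charge, we obtain point 1.

Let $C$ be a component. By lemma \ref{path}, all the tails of its vertices have the same charge $Q$, and $|U_i|$ is constant on $C$. By the same lemma, $f_{i,q}Q^{-q}$ only depends on $i$ and $\overline{q}$. By lemma \ref{charge}, $Q$ is a power product. Assume that $\partial_j\partial_kf_{i,q}\neq0$ for some $i,j,k\in C$. Then $i$ is simple by lemma \ref{simple}, and it is pure because it is recurrent. So $f_{i,q}$ is a power product by lemma \ref{power}, and $j\in I_0$. As $I_0$ contains the descendants of $j$, we get $C\subseteq I_0$. This proves point 3.

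\subsection{The formal series}

Let $F=f_{i,q}$. Its degree in $h_j$, $j\notin I_0$, is bounded by proposition \ref{degree}. We prove the rest of point 2 in four steps.\\

{\it First step.} For each $j\in I$, we choose a tail $(w_j,v_j,Q'_j)$ of $j$. If $j\in I_0$, then $v_j=y_j$. If $j$ is in a block, it is a variable of $u_j$, so by lemma \ref{der} the classes of its tails are stable under addition. We then choose $w_j=\overline{0}$. Put $F_\alpha=v^\alpha\partial^\alpha F$. By proposition \ref{rel} and lemma \ref{graft}:
\begin{equation}\label{star}
\mbox{the non-zero $F_\alpha$ with $\alpha\neq0$ and a given weight $w(\alpha)$ are invertible and proportional.}
\end{equation}
For $j\in I_0$, we define
$$L_j=y_j\partial_j\ \mbox{ if $j$ is in a block},\qquad L_j=\partial_j^d\ \mbox{ if $j$ is flat}.$$
Then $v^\alpha L_j\partial^\alpha F=F_{\alpha+\beta}$ for a non-zero multi-index $\beta$ of weight $\overline{0}$. So (\ref{star}) shows that all the $L_jF$ lie on one line, and that
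\begin{equation}\label{eigen}
L_j\partial^\alpha F\in K\partial^\alpha F\qquad\mbox{for all }j\in I_0\mbox{ and }\alpha\neq0.
\end{equation}
If all the $L_jF$ are zero, $F$ is a polynomial, and it is saturated by proposition \ref{rel}. We then take $p=F$ and $c=0$. Otherwise, we fix $j_0\in I_0$ and $M\in U$ such that $L_{j_0}F\sim M$. Then $L_jF\in KM$ for all $j\in I_0$.\\

{\it Second step.} We describe $M$. It is proportional to $y_{j_0}\partial_{j_0}F$ or to $\partial_{j_0}^dF$. If $j$ is in a block, $L_j$ is a derivation and $L_jy_{j_0}\in Ky_{j_0}$. If $j$ is flat, $L_j$ commutes with multiplication by $y_{j_0}$. So (\ref{eigen}) gives $L_jM\in KM$ for all $j\in I_0$. By lemma \ref{log} applied to $\ln M$,
$$M=g\prod_{B\in\B}y_B^{a_B},$$
where the $a_B$ are non-zero and $g\in U$ has no variable in a block. Moreover, $\partial_j^dg\in Kg$ for $j$ flat.

If $\alpha$ vanishes on the blocks, then $\partial^\alpha g\prod y_B^{a_B}\sim L_{j_0}\partial^\alpha F$. So the non-zero derivatives of $g$ are invertible, and $g$ has degree at most $d$ in each $h_j$, $j\notin I_0$. By (\ref{star}), two non-zero derivatives of $g$ with respect to flat variables are proportional if they have the same weight. Applying lemma \ref{weights} with $V=I-I_0$ and $r=d+1$, we conclude that $g$ is thin.\\

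{\it Third step.} Assume that $M=1$. By lemma \ref{log}, $F=p+\sum a_B\ln y_B$ for some scalars $a_B$, where $p$ has no variable in a block. We have $\partial_j^{d+1}p=0$ for $j$ flat, since $L_jF$ is constant, and also for $j\notin I_0$. So $p$ is a polynomial. Its non-zero derivatives of positive order are derivatives of $F$, so it is saturated. This is the second form of (\ref{forms}).\\

{\it Last step.} Assume that $M\neq1$, and let $V$ be its set of variables. For each $k\in V$, there is a scalar $c_k$ such that
$$\partial_kF=c_k\,\partial_kM.$$
Indeed, if $k$ is in a block, then $y_k\partial_kF\in KM$ and $y_k\partial_kM\sim M$. If not, $\partial_k$ commutes with $L_{j_0}$, and (\ref{eigen}) gives
\begin{equation}\label{link}
0\neq\partial_kM\sim L_{j_0}\partial_kF\sim\partial_kF.
\end{equation}

If $M=y_B$ for a block $B$, we put $\Phi=\sum_{k\in B}c_kh_k$. Otherwise, we claim that the $c_k$ are all equal. We have $c_k=c_l$ whenever $\partial_k\partial_lM\neq0$, and there are three cases.
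\begin{itemize}
\item At least two of the factors $g$, $y_B^{a_B}$ of $M$ are not constant. Then $\partial_k\partial_lM\neq0$ whenever $k$ and $l$ are variables of different factors.
\item $M=y_B^a$, with $a\neq0,1$. Then $\partial_k\partial_lM\neq0$ for all $k,l\in B$.
\item $M=g$. Then (\ref{link}) gives $L_{j_0}\partial_kM\neq0$, so $\partial_{j_0}\partial_kM\neq0$, for all $k\in V$.
\end{itemize}
The claim follows. We put $\Phi=cM$, where $c$ is the common value of the $c_k$.

In all cases, $p=F-\Phi$ has no variable in $V$. Each block is contained in $V$ or disjoint from it, so $L_jp$ has no variable in $V$ either. But $L_jp\in KM$, hence $L_jp=0$ for all $j\in I_0$. As $p$ has bounded degree in the other variables, it is a polynomial. If $M=y_B$, then $F$ itself is a polynomial, and it is saturated. Otherwise, $F=p+cM$, and $p$ is saturated as in the third step. This is the first form of (\ref{forms}). With corollary \ref{conv}, theorem \ref{A} is proved. \hfill$\Box$

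\section{Balanced systems}

\subsection{Classification}

We prove theorem \ref{B}. Its first assertion is proposition \ref{suff}. Let $(S)$ be a connected balanced Hopf SDSE, and let $d$ be a period.\\

{\it First step.} Let $\tau_i$ be the number of tails of $i$, and let $\rho$ be the common lower density of the $S_i$. Then $\tau_i\leq\rho d$. By lemma \ref{path}-2, equality holds if $i$ is recurrent. Every vertex has a recurrent descendant, so by lemma \ref{path}-1 equality holds for all $i$. The injections of that lemma are therefore bijections. As $(S)$ is connected, all the tails of all the vertices have the same charge $Q$, and $|U_i|$ does not depend on $i$.\\

{\it Second step.} Assume that some $f_{i,q}$ is not affine. By lemma \ref{simple}, one vertex is simple, so all of them are. By lemma \ref{power}, the frame of $(S)$, $Q$ and the $u_i$ form a fundamental model. Let us show that each series is adapted to it.

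Put $F=f_{i,q}$ and $M=M_{i,q}$. By lemma \ref{graft}, $\partial_jF=c_jM/u_j$ for some scalars $c_j$. Let $G=F-\sum_{u_j=M}c_jh_j$. Then $\partial_jG=c'_jM/u_j$, with $c'_j=0$ if $u_j=M$. Let $D$ be either $\partial_j$ with $j\notin I_0$, or $\partial_j-\partial_k$ with $j,k$ in the same block. It kills the power products, hence all the first derivatives of $G$. So $DG$ is constant. But $DG$ is a scalar multiple of $M/u_j$, and it is zero if $M=u_j$. Hence $DG=0$.

It follows that $G$ is a series in the coordinates $\ln y_B$ and $h_j$, $j$ flat, which we denote by $\xi_1,\ldots,\xi_r$. We have $M=\exp(\sum\mu_k\xi_k)$ and $\partial G/\partial\xi_k=\lambda_kM$, for some scalars $\mu_k$ and $\lambda_k$. If $M=1$, then $G=1+\sum\lambda_k\xi_k$. If not, the symmetry of second derivatives gives $\lambda_k\mu_l=\lambda_l\mu_k$. So $\lambda=c\mu$ for a scalar $c$, and $G=1+c(M-1)$. In both cases $F$ is adapted.\\

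{\it Third step.} Assume that all the $f_{i,q}$ are affine. The trees with $\phi_t\neq0$ are then linear ladders. So all the $P_{i,n}$ are affine, and $Q=1$. For $n\in\Z$, put $\sigma_i(n)=u$ if $(\overline{n},u,1)$ is a tail of $i$, and $\sigma_i(n)=0$ if $i$ has no tail of class $\overline{n}$. If $\partial_jP_{i,n}\neq0$, lemma \ref{graft} and the equality $\tau_i=\tau_j$ give $\sigma_j(m)=\sigma_i(n+m)$ for all $m$.

As $(S)$ is connected, there is a periodic sequence $\sigma$ such that $\sigma_i(m)=\sigma(\pi(i)+m)$ for all $i$ and $m$. Here $\pi(i)$ is well defined modulo the least period $N$ of $\sigma$. Moreover,
$$\partial_jP_{i,n}\neq0\quad\Longrightarrow\quad\pi(j)=\pi(i)+n.$$
Put $z_a=\sigma(a)$ if $\sigma(a)\neq0$, and $z_a=1$ otherwise. The implication above shows that this is a cyclic model, and that all the $f_{i,q}$ are adapted to it.\\

{\it Fourth step.} We check (E1). In both models, a tail $(a,u,Q)$ of a vertex $j$ satisfies $uQ^n=M_{j,n}$ for all $n\in a$. Let $j$ be a descendant of a recurrent vertex $i$, and let $q\in J_j$. With the notation of lemma \ref{path}, $P_{i,\ell+q}=Wf_{j,q}$. So $(\overline{\ell+q},Wf_{j,q}Q^{-\ell-q},Q)$ is a tail of $i$. By the first step, it is the image of a tail of $j$, which must be $(\overline{q},f_{j,q}Q^{-q},Q)$. Hence $f_{j,q}=M_{j,q}$.\\

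{\it Last step.} We check (E2). In the affine case, it follows at once from proposition \ref{crit}. In the other case, we first prove the following by induction on $t$: if $t$ occurs in $X_i(n)$ and has an exceptional leaf, then $t$ is a linear ladder and $P_{i,n}\neq M_{i,n}$.

This is clear for a single vertex. Let $t=B^+_{i,q}(t_1\cdots t_k)$, where $t_1\in\T_j(m)$ has an exceptional leaf. By induction, $t_1$ is a linear ladder and $P_{j,m}\neq M_{j,m}$. So $j$ is not pure, and $j\notin I_0$. As $f_{i,q}$ is adapted and depends on $h_j$, the derivative $\partial_jf_{i,q}$ is constant and $u_j=M_{i,q}$. Hence $k=1$, the tree $t$ is a linear ladder, and $P_{i,n}=P_{j,m}\neq M_{j,m}=M_{i,n}$.

Assume now that $X_i(n)$ contains such a tree. As $P_{i,n}\neq M_{i,n}$, the computation of proposition \ref{suff}, which only uses that the series are adapted, shows that every tree occurring in $X_i(n)$ has an exceptional leaf. So every such tree is a linear ladder, and its leaf carries the series $P_{i,n}$. \hfill$\Box$

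\subsection{The role of the greatest common divisor}

We finally prove theorem \ref{C}. Let $C$ be the set of vertices of $(S_0)$, and let $\delta$ be the greatest common divisor of its degrees.\\

Assume that $\delta=1$, and let $(S)$ be a connected Hopf SDSE with terminal component $(S_0)$. By theorem \ref{A}-3, $C\subseteq I_0$. The vertices of $C$ have a common charge $Q$, and $Q\neq1$ since $(S_0)$ is not affine. For $j\in C$, the variables of the $P_{j,n}$ lie in $C$, so those of $Q$ do too. The variables of $Q$ form a union of blocks and flat vertices. As $f_{j,q}=y_jQ^q$, this set contains the descendants of its elements. So it is equal to $C$.

Let $i$ be a vertex having a tail of charge $Q$. By lemma \ref{charge}, the classes of such tails are stable under translation by the degrees of $(S_0)$. As $\delta=1$, the vertex $i$ has a tail of charge $Q$ in every class. By lemma \ref{path}, any vertex joined to $i$ by an edge, in either direction, also has a tail of charge $Q$. As $(S)$ is connected, all the $S_i$ are cofinite, and $(S)$ is balanced. It is not affine, so it is extended fundamental by theorem \ref{B}.\\

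Assume that $\delta>1$. By theorem \ref{A}, we can suppose that $(S_0)$ is fundamental, with charge $Q\neq1$. Let $g=\sum c_kh^k/k!$, where $c_k=1$ if $\delta$ divides $k$ and $c_k=2$ otherwise. We add to $(S_0)$ two vertices $*$ and $0$, with the equations
$$X_*=B^+_{*,1}(Q(X)),\qquad X_0=B^+_{0,1}(g(X_*)).$$
The system indexed by $C\cup\{*\}$ is fundamental, with $*$ flat. A tree of colour $*$ with $\phi_t\neq0$ satisfies $\phi_t\sim Q^{|t|}$ and $|t|\equiv1$ modulo $\delta$. As $g^{(\delta)}=g$, we obtain $\phi_t\in KQ^{n-1}g^{(n-1)}(h_*)$ for all $t\in\T_0(n)$. So the new system is connected and Hopf.

If it were extended fundamental, $g'$ would be proportional to $(1+ch)^b$ or to $e^{ch}$, for some scalars $b$ and $c$. The equation $g^{(\delta+1)}=g'$ excludes the first form, and it gives $c^\delta=1$ in the second. But then $c=c_{\delta+1}/c_\delta=2$, a contradiction. \hfill$\Box$

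\end{document}
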